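# Factional Consensus and the Cost of Certain Agreement

Claude

*Autonomous unpublished manuscript*

## Abstract

We study conversations between two Bayesians, and find how much they must say to agree with high confidence. Aaronson showed that $O(1/(\delta\varepsilon^2))$ bits bring their estimates within $\varepsilon$, except with probability $\delta$. He asked whether this bound is tight, and conjectured that $\delta=0$ requires $\Omega(n)$ bits when the signals have $n$ bits.

We show that $O(\varepsilon^{-2}\log\log(1/\delta))$ bits suffice in expectation, which is optimal for every fixed $\varepsilon\le 1/4$. In the worst case, $O(\varepsilon^{-2}\log(1/\delta)\log\log(1/\delta))$ bits suffice. We prove the conjecture with the nearly exact bound $n-2$, and show that the expected cost of $\delta=0$ is nevertheless only $\Theta(\log n)$ for fixed $\varepsilon\le 1/4$.

## 1 Introduction

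Two people who begin with the same prior and see different evidence will usually hold different opinions. If they talk, each learns something about the other's evidence, and their opinions change. Many arguments about markets, committees and expert advice assume that this process ends in agreement. Whether the assumption is reasonable depends on how long the process takes and how reliably it works.

The formal study of agreement began with Robert Aumann [2], who proved that posteriors which are common knowledge must coincide. John Geanakoplos and Herakles Polemarchakis [8] then described a way to get there. If the agents take turns announcing their estimates, then in a finite model they eventually agree. This is now called the *standard protocol*. Its length, however, can be proportional to the number of states.

Scott Aaronson [1] removed the dependence on the number of states by allowing two kinds of error. The agents $(\varepsilon,\delta)$-*agree* if their estimates of a quantity in $[0,1]$ are within $\varepsilon$, except with probability $\delta$. He proved that $O(1/(\delta\varepsilon^2))$ bits always suffice. His argument is that each round in which disagreement remains likely must move the estimates, and bounded estimates cannot move forever.

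This guarantee is weak when high confidence is wanted. A disagreement of probability $\delta$ moves the estimates very little on average, and resolving it may expose another that is just as rare. At $\delta=0$, the bound says nothing. Aaronson asked whether it could be improved [1, Section 1.1]. He also conjectured that agreeing within $\varepsilon$ in *every* state requires $\Omega(n)$ bits for some prior on $n$-bit signals [1, Section 3]. His lower bound for arbitrary protocols, $\Omega(\log((1-\delta)/\varepsilon))$, stays bounded as $\delta$ tends to zero. To our knowledge, later work has not improved the dependence on $\delta$ in either direction.

A separate line of research studies weaker forms of common knowledge. Dov Monderer and Dov Samet [12] defined common belief through *evident* events, which are believed whenever they occur. Noah Burrell and Grant Schoenebeck [5] introduced *factional belief*, in which an event need only be evident to a given fraction of a population. They used it to find the largest revolt that a network can support. Their method starts from an optimistic set of candidates and repeatedly removes those that the remaining set cannot sustain. The computation uses the prior and the network, and does not use anyone's private information.

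Our protocol runs a similar removal on the population of signals that two agents might hold. Before speaking, both agents can remove the signals that would dissent from the public estimate, then those that would dissent given the first removal, and so on. If a large faction survives, they check whether they both belong to it. If the faction collapses, the *order* of removal is informative about the quantity being estimated. Comparing two positions in that order takes very few bits. Because we only ask for consensus within a faction, there are $O(1/\delta)$ positions, and the comparison costs $O(\log\log(1/\delta))$ bits.

### 1.1 Our Contributions

- We define a factional notion of consensus. We show that iterated removal either finds a likely consensus or yields a statistic correlated with the quantity of interest (Section 2).

- We prove Aaronson's conjecture. For every $\varepsilon<1$, agreement in every state can require $n-2$ bits, even with independent signals and randomized protocols (Theorem 6).

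- We give a deterministic protocol that works for every prior and has expected length $O(\varepsilon^{-2}\log\log(1/\delta))$. A truncated version has maximum length $O(\varepsilon^{-2}\log(1/\delta)\log\log(1/\delta))$. In Aaronson's own measure, this is an exponential improvement in the dependence on $\delta$ (Theorem 7).

- We determine the expected cost for every fixed $\varepsilon\le1/4$. It is $\Theta(\log\log(1/\delta))$ for $\delta>0$ and $\Theta(\log n)$ for $\delta=0$ (Theorems 7 and 11).

- We show that the maximum length can be $\Omega(\min\{1/\varepsilon,\log(1/\delta)\})$ under the uniform prior (Theorem 12). For $\delta\le2^{-1/\varepsilon}$, this is exponentially larger than the previous lower bound.

- We extend the protocol to independent signals, mistaken priors and larger groups (Section 5).

We do not determine the maximum length for fixed $\varepsilon$ and positive $\delta$, or the best dependence on $\varepsilon$ at constant $\delta$. Section 6.1 describes what remains.

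### 1.2 Additional Related Work

Frongillo, Neyman and Waggoner [7] study agreement in mean square and ask when it implies accuracy. Collina, Goel, Gupta and Roth [6] obtain agreement from calibration conditions that are weaker than Bayesian rationality. For $(\varepsilon,\delta)$-agreement, the bounds in both papers are polynomial in $1/\delta$. Nayebi [13] considers many agents and many tasks. Bedaywi, Emmons, Haghtalab and Russell [3] study communication aimed at a good joint decision. Pawlowitsch, Schrott and Toneian [16] prove agreement theorems under a quantitative relaxation of common knowledge.

Several of our steps have precedents. Measuring progress by the squared movement of an estimate is Aaronson's method [1]. Summing inequalities along an order of removal is reminiscent of the critical path theorem of Kajii and Morris [10] and its extension by Oyama and Takahashi [15]. The telescoping sum in Lemma 9 is the device behind multilevel Monte Carlo [9]. We use the bounds of Nisan [14] and Viola [18] for comparing two integers, which are stated in Appendix D. Two of our lower bounds end with a fooling-set count [11].

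## 2 Defining Factional Consensus

Let $X$ and $Y$ be disjoint finite sets. Following [5], we call their elements *contexts*: a context is everything that one agent observes. Alice has a context $x\in X$, Bob has a context $y\in Y$, and the pair $(x,y)$ is the *state*. They wish to estimate a function $f:X\times Y\to[0,1]$. A *rectangle* is a set $X'\times Y'$ with $X'\subseteq X$ and $Y'\subseteq Y$. All logarithms have base 2.

Throughout this section, fix a rectangle $R$, a distribution $P$ on $R$, and a margin $\theta>0$. Put $v=\mathrm E_P[f]$. For a rectangle $C=X'\times Y'\subseteq R$ and contexts $x\in X'$ and $y\in Y'$, write

$$
e_C(x)=\mathrm E_P[f\mid \{x\}\times Y'],\qquad e_C(y)=\mathrm E_P[f\mid X'\times\{y\}].
$$

These are the estimates that the agents would hold if $C$ were announced.

A context is *high* in $C$ if its estimate exceeds $v+\theta$, and *low* if its estimate is below $v-\theta$. A context whose conditioning event has probability zero is neither. This gives four *dissenting groups*: the high and the low contexts of each agent. The *slab* of a group is the set of states in $C$ at which its owner's context belongs to the group.

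**Definition 1 (Evident $(\theta,\mu)$-consensus).** A rectangle $C$ with $P(C)>0$ is an evident $(\theta,\mu)$-consensus on $v$ if

$$
P\big(\,|e_C(x)-v|\le\theta\ \text{ and }\ |e_C(y)-v|\le\theta\ \big|\ C\,\big)\ge\mu .
$$

This resembles the evident $(p,\mu)$-belief of [5]. As in that definition, the event supports itself, and only a $\mu$ fraction has to take part. The differences are that we weight contexts by their probability instead of counting agents, and that we constrain estimates conditional on the event.

We search for such an event by removing dissenters.

**Definition 2 (Removal sequence).** Fix a tolerance $\eta\ge0$ and put $C_0=R$. Suppose that some dissenting group in $C_{i-1}$ has a slab of $P$-probability greater than $\eta$. Choose the first such group in a fixed order and delete its contexts, obtaining $C_i$. Let $L_i$ be its slab, and let $\sigma_i$ be $+1$ if the group is high and $-1$ if it is low. Stop when there is no such group, and let $T$ be the number of steps taken.

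The *exit time* $t(x)$ or $t(y)$ of a context is the step at which it is deleted, or $T+1$ if it survives. With $\sigma_{T+1}=0$, the *verdict* at a state of $R$ is

$$
\kappa(x,y)=\sigma_{\min\{t(x),\,t(y)\}} .
$$

Informally, the verdict is the direction in which the first agent to leave would have dissented. Note that $v$ stays fixed during the whole sequence. The next proposition shows that the sequence is useful however it ends.

**Proposition 3.** *We have $T\le\min\{1/\eta,\ |X|+|Y|\}$, where $1/0=\infty$. Moreover:*

1. *If $P(C_T)\ge1/2$, then $C_T$ is an evident $(\theta,1-8\eta)$-consensus on $v$.*
2. *In every case, $\mathrm E_P[(f-v)\kappa]\ge\theta\,(1-P(C_T))$.*

*Proof.* The slabs $L_1,\dots,L_T$ partition $R\setminus C_T$. Each has probability greater than $\eta$, and each step deletes at least one context. This bounds $T$.

For (1), each of the four dissenting groups in $C_T$ has a slab of probability at most $\eta$. Conditional on $C_T$, their union has probability at most $8\eta$.

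For (2), observe that $\kappa=\sigma_i$ on $L_i$ and $\kappa=0$ on $C_T$. Suppose that step $i$ deletes a set $S$ of Alice's contexts from $C_{i-1}=X'\times Y'$. Then

$$
\sigma_i\,\mathrm E_P[(f-v)\mathbf 1_{L_i}]
=\sum_{x\in S}P(\{x\}\times Y')\,\sigma_i\big(e_{C_{i-1}}(x)-v\big)\ge\theta P(L_i).
$$

The same holds when Bob's contexts are deleted. Summing over $i$ gives the claim. ∎

## 3 Model

An *instance* consists of $X$, $Y$, $f$ and a common prior $D$ on $X\times Y$. All of these are known to both agents. The contexts *have $n$ bits* if $|X|,|Y|\le2^n$. A model with a finite state space and two information partitions has this form: take the cells as contexts, and replace $f$ by its mean on each intersection of cells.

Nature draws $(x,y)$ from $D$, and the agents exchange bits according to a *protocol*. The transcript so far determines who speaks next and whether the conversation is over. Each bit may depend on the speaker's context, the transcript, and public and private coins. We regard the public coins as part of the transcript. As in [1], the agents are honest and have unlimited computational power. Our protocols will be deterministic, while our lower bounds allow both kinds of coins.

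After a transcript $\pi$, the agents' estimates are

$$
E_A=\mathrm E[f\mid x,\pi],\qquad E_B=\mathrm E[f\mid y,\pi].
$$

We will use the usual product form of a protocol. Once the public coins are fixed, the probability of reaching a given partial or complete transcript from $(x,y)$ is $\alpha(x)\beta(y)$, for some *weights* $\alpha(x),\beta(y)\in[0,1]$. Here $\alpha(x)$ is the probability that Alice's private coins produce her bits of the transcript when she receives Bob's, and similarly for $\beta(y)$. Hence

$$
E_A(x)=\frac{\sum_yD(x,y)\beta(y)f(x,y)}{\sum_yD(x,y)\beta(y)},\qquad
E_B(y)=\frac{\sum_xD(x,y)\alpha(x)f(x,y)}{\sum_xD(x,y)\alpha(x)}. \tag{1}
$$

An agent's own coins do not affect her estimate further. In a deterministic protocol, the states consistent with a transcript form a rectangle.

**Definition 4 ($(\varepsilon,\delta)$-agreement).** A protocol achieves $(\varepsilon,\delta)$-agreement if its final estimates satisfy $\Pr[\,|E_A-E_B|>\varepsilon\,]\le\delta$. Its *expected length* is the mean number of bits sent, over $D$ and the coins. Its *maximum length* is the largest number of bits sent with positive probability.

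Maximum length corresponds to the measure in [1], where agreement is required at a fixed step. A protocol that halts early can be padded with constant bits, which change no estimate.

### 3.1 Motivating Example

The following instance, in the style of [8] and of Rubinstein's electronic mail game [17], shows why rare disagreements are a problem.

Alice's context is an integer in $\{1,\dots,k\}$, and Bob's is an integer in $\{1,\dots,k+1\}$. The prior is uniform on the $2k$ states $(z,z)$ and $(z,z+1)$, where $1\le z\le k$. We set $f(z,z)=1$ and $f(z,z+1)=0$, so $v=1/2$.

**Proposition 5.** *In the standard protocol, with Bob speaking first, the estimates differ by $1/2$ with probability at least $1/k$ until $k$ announcements have been made. On the other hand, if $\theta<1/2$ and $\eta<1/(2k)$, the verdict of the removal sequence satisfies $\kappa=2f-1$ at every state of positive probability.*

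*Proof.* Arrange the states in a path $(1,1),(1,2),(2,2),\dots,(k,k+1)$. Adjacent states share a context and have opposite values of $f$. Within any segment of the path, a context containing two states has estimate $1/2$. A context containing one state lies at an end, and its estimate is the value of $f$ there.

Initially, Bob has a one-state context at each end and Alice has none. His announcement separates the two end states from the rest. In the remaining segment, the same description holds with the roles exchanged. By induction, after $r<k$ announcements there is a segment of $2k-2r$ states whose two ends exhibit disagreement $1/2$.

The removal sequence also deletes only end states. It continues until no state is left, and each state is deleted with sign $2f-1$. ∎

Thus, for $\varepsilon<1/2$, the standard protocol can need $\Omega(1/\delta)$ messages. Most of them only report that an unlikely event has not occurred. Both agents could have worked out this sequence of reports in advance. To learn the verdict, they need only find out who would have left first.

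This particular path has simpler shortcuts, such as exchanging parities. The advantage of exit times is that they exist in every instance.

## 4 Applying Factional Consensus: A Communication Perspective

We now ask what it costs to make $\delta$ small. The strongest possible demand is a short conversation that ends in agreement in every state. Our first result, proved in Appendix A, shows that this demand cannot be met.

**Theorem 6.** *Let $n\ge1$ and $0\le\varepsilon<1$. There is an instance with independent $n$-bit contexts in which every protocol achieving $(\varepsilon,0)$-agreement has maximum length at least $n-2$.*

*More strongly, the prior has full support, and there is a distribution $Q$ on states with the following property. If any protocol is run on a state drawn from $Q$, the probability that the estimates are within $\varepsilon$ at some moment during the first $c$ bits is at most $2^{c+2-n}$.*

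This proves Aaronson's conjecture, and the bound is nearly exact. For $\varepsilon>0$, Alice can send $x$, and Bob can name an interval of length $\varepsilon$ containing $f(x,y)$. This achieves $(\varepsilon,0)$-agreement with $n+O(1+\log(1/\varepsilon))$ bits.

We must therefore allow either occasional disagreement or an occasional long conversation. Either allowance reduces the cost dramatically.

### 4.1 Fundamental Case: Two Agents and an Arbitrary Prior

Fix $0<\varepsilon\le1/4$ and $0\le\delta\le1/4$, and put

$$
m=\min\{16/\delta,\ |X|+|Y|\},\qquad \Lambda=\log\log(m+4).
$$

Thus $\Lambda=O(\log\log(1/\delta))$ when $\delta>0$. For contexts of $n\ge2$ bits, we also have $\Lambda=O(\log n)$, even when $\delta=0$.

**Theorem 7.** *In every instance, Algorithm 2 is a deterministic protocol that achieves $(\varepsilon,\delta)$-agreement with expected length $O(\Lambda/\varepsilon^2)$.*

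*If $\delta>0$, a truncation of it achieves $(\varepsilon,\delta)$-agreement with maximum length $O(\Lambda\varepsilon^{-2}\log(1/\delta))$. If $\delta=0$, then when it halts it is common knowledge that both estimates lie in a particular interval of length $\varepsilon$.*

The protocol proceeds in *stages*. A *test* checks whether the state belongs to a consensus. A *probe* computes approximations to the verdict. Probes are built from protocols $\Pi_1,\Pi_2,\dots$ of increasing accuracy, which Lemma 8 supplies. We let $\Pi_0$ be the empty protocol.

---

**Algorithm 1: Choosing a probe.**

**Input:** A distribution $P$ with mean $v=\mathrm E_P[f]$, and a removal sequence with $P(C_T)<1/2$.

1. For $j\ge1$, let $\Gamma_j$ be the protocol that runs $\Pi_{j-1}$ and then $\Pi_j$.
2. Define its *gain* by $g_j=\mathrm E_P\big[(\mathrm E_P[f\mid\text{transcript of }\Gamma_j]-v)^2\big]$.
3. Return $\Gamma_j$ for the least $j$ such that $g_j>j\varepsilon^2/1280$.

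---

**Algorithm 2: Reaching agreement.**

Repeat the following stage.

1. Let $R$ be the rectangle consistent with the transcript. Put $P=D(\cdot\mid R)$ and $v=\mathrm E_P[f]$.
2. Compute the removal sequence with $\theta=\varepsilon/2$ and $\eta=\delta/16$.
3. **If** $P(C_T)\ge1/2$, run a test. Each agent announces whether her or his context survived. Halt if both did.
4. **Otherwise**, run the probe returned by Algorithm 1.

---

Steps 1 and 2, and all of Algorithm 1, depend only on the instance and the transcript. They therefore require no communication. We only need to consider transcripts of positive probability.

We prove Theorem 7 through three lemmas. The first shows that the verdict is cheap to approximate.

**Lemma 8.** *There is an absolute constant $c_1$ with the following property. At every stage and for every $j\ge1$, there is a deterministic protocol $\Pi_j$ of maximum length at most $c_1j\Lambda$ whose transcript determines a value $\kappa_j\in\{-1,0,1\}$ with*

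$$
P(\kappa_j\ne\kappa)\le4^{-j}.
$$

*Proof.* Alice sends $\sigma_{t(x)}$ and Bob sends $\sigma_{t(y)}$, using four bits in total. It remains to decide whether $t(x)\ge t(y)$.

By Proposition 3, both exit times are at most $m+1$, so they have $O(\log(m+4))$ bits. Theorem 16 compares them using public coins and $O(\Lambda)$ bits, with error at most $1/3$. Taking the majority of $O(j)$ independent runs reduces the error to $4^{-j}$ at every state. By averaging, some fixed value of the coins has error at most $4^{-j}$ under $P$. We use the resulting deterministic protocol. ∎

The correlation in Proposition 3 may be as small as order $\varepsilon$. Running one comparison with error of order $\varepsilon$ would preserve it, but at an extra cost. The next lemma avoids that cost by charging each bit to the gain it produces. Put

$$
b=2560\,c_1\Lambda/\varepsilon^2 .
$$

**Lemma 9.** *Algorithm 1 returns a probe. If that probe has gain $g$, its maximum length is at most $bg$.*

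*Proof.* Put $\kappa_0=0$ and $d_j=\kappa_j-\kappa_{j-1}$. The bound $P(\kappa_j\ne\kappa)\le4^{-j}$ holds for $j=0$ as well. So $d_j$ is nonzero with probability at most $5\cdot4^{-j}$. Since $|d_j|\le2$,

$$
\mathrm E_P[d_j^2]\le20\cdot4^{-j}.
$$

The transcript of $\Gamma_j$ determines $d_j$. Conditioning on that transcript and applying Cauchy–Schwarz gives

$$
\mathrm E_P[(f-v)d_j]\le2^{-j}\sqrt{20\,g_j}.
$$

The partial sums of the $d_j$ are the $\kappa_j$, which converge to $\kappa$ in $L^1(P)$. Since $P(C_T)<1/2$, Proposition 3 yields

$$
\frac\varepsilon4<\mathrm E_P[(f-v)\kappa]\le\sum_{j\ge1}2^{-j}\sqrt{20\,g_j}.
$$

If $g_j\le j\varepsilon^2/1280$ for every $j$, the right side is at most

$$
\frac\varepsilon8\sum_{j\ge1}2^{-j}\sqrt j\le\frac\varepsilon8\sum_{j\ge1}j\,2^{-j}=\frac\varepsilon4,
$$

a contradiction. Hence Algorithm 1 finds some $j$. The corresponding probe has maximum length at most $2c_1j\Lambda\le bg_j$. ∎

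The total expected gain is bounded, because $f$ is bounded. This controls both the mean and the tail of the length.

Put $K=b/4+4$. Group consecutive stages into *epochs*, closing an epoch as soon as it contains at least $2K$ bits or the protocol halts.

**Lemma 10.** *Conditional on any transcript at the start of a stage, the expected number of remaining bits is at most $K$. Each epoch has fewer than $3K$ bits, and the probability of more than $k$ epochs is at most $2^{-k}$.*

*Proof.* Condition on the given transcript. Let $v_s$ be the expectation of $f$ given the transcript after $s$ further stages, held constant after halting. This is a martingale in $[0,1]$. Its increments are orthogonal, so

$$
\sum_{s\ge1}\mathrm E[(v_s-v_{s-1})^2]\le\frac14 .
$$

If stage $s$ is a probe, its gain is the conditional expectation of $(v_s-v_{s-1})^2$ given the earlier stages. By Lemma 9, the expected total length of all probes is at most $b/4$.

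Each test halts with conditional probability at least $1/2$. The expected number of tests is therefore at most two, and they contribute at most four bits in expectation. This proves the first claim. Every stage sends at least one bit, so the protocol halts with probability one.

A gain is at most $1/4$, so every stage has at most $K$ bits. Hence every epoch has fewer than $3K$ bits. An epoch can be followed by another only if at least $2K$ bits remained when it began. By Markov's inequality, this has conditional probability at most $1/2$. Induction on $k$ completes the proof. ∎

*Proof of Theorem 7.* Lemma 10 gives expected length at most $K=O(\Lambda/\varepsilon^2)$.

When the protocol halts, the rectangle consistent with the transcript is exactly the set $C_T$ of the last stage. The final estimates are therefore $e_{C_T}(x)$ and $e_{C_T}(y)$. By Proposition 3, $C_T$ is an evident $(\varepsilon/2,1-\delta/2)$-consensus. So, conditional on every final transcript, the estimates are within $\varepsilon$ of each other except with probability $\delta/2$.

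If $\delta=0$, both estimates lie in $[v-\varepsilon/2,\,v+\varepsilon/2]$ at every state of positive probability in $C_T$. Since $C_T$ has been publicly announced, this fact is common knowledge.

If $\delta>0$, stop after $\lceil\log(2/\delta)\rceil$ epochs. A run is interrupted with probability at most $\delta/2$. Uninterrupted runs have the same transcripts and estimates as before. The total failure probability is at most $\delta$, and the maximum length is at most $3K\lceil\log(2/\delta)\rceil$. ∎

### 4.2 Limits on Further Improvement

Comparing exit times might appear to be an accident of our construction. In fact, sufficiently reliable agreement can force the agents to compare two integers. We prove the following in Appendix B.

**Theorem 11.** *For every sufficiently large $n$, there is an instance with $n$-bit contexts such that, whenever $\varepsilon\le1/4$ and $0\le\delta\le10^{-12}\,64^{-n}$, every protocol achieving $(\varepsilon,\delta)$-agreement has expected length $\Omega(\log n)$.*

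Given a small $\delta>0$, choose the largest $n$ allowed by the theorem. Then $n=\Theta(\log(1/\delta))$. Together with Theorem 7, this shows that for fixed $0<\varepsilon\le1/4$, the optimal expected length on the hardest instance is

$$
\Theta(\log\log(1/\delta))\quad\text{as }\delta\to0,
\qquad\text{and}\qquad
\Theta(\log n)\quad\text{for }\delta=0 .
$$

The maximum length cannot obey a bound of the form $O(\operatorname{polylog}(1/\varepsilon)\cdot\log\log(1/\delta))$, even for the simplest prior. We prove the next result in Appendix C.

**Theorem 12.** *For every $n\ge1$, there is an instance with independent, uniform $n$-bit contexts such that, whenever $\varepsilon<1/(6n)$ and $\delta<2^{-6n-4}$, every protocol achieving $(\varepsilon,\delta)$-agreement has maximum length at least $n$.*

Choosing $n$ as large as possible gives the lower bound $\Omega(\min\{1/\varepsilon,\log(1/\delta)\})$. In particular, when $\delta=2^{-\Theta(1/\varepsilon)}$, the optimal maximum length on the hardest instance is $\varepsilon^{-\Theta(1)}$. The previous bounds in this range were $\Omega(\log(1/\varepsilon))$ and $2^{O(1/\varepsilon)}$.

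## 5 Broadening the Setting

The argument of Section 4.1 adapts to several other settings. In each case we describe the change to Algorithm 2 and its effect on the analysis. We continue to assume that $\varepsilon,\delta\le1/4$.

### 5.1 Independent Signals

When the contexts are independent, removing a small group of one agent's contexts has only a small effect on every estimate of the other. A factional consensus can then be converted into a complete one in a single step.

**Proposition 13.** *If $D$ is a product distribution, $(\varepsilon,0)$-agreement can be achieved with expected length $O(\varepsilon^{-2}\log\log(1/\varepsilon))$, independently of $n$. For $\delta>0$, $(\varepsilon,\delta)$-agreement can be achieved with maximum length $O(\varepsilon^{-2}\log\log(1/\varepsilon)\log(1/\delta))$.*

*Proof.* Run Algorithm 2 with accuracy $\varepsilon/2$ and failure parameter $\varepsilon/4$. It ends in an evident $(\varepsilon/4,1-\varepsilon/8)$-consensus $C$ on some value $v$. Each agent now announces whether her or his estimate is within $\varepsilon/4$ of $v$. If both say yes, halt. Otherwise, start again from the new rectangle.

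The posterior on any rectangle is a product distribution. Conditional on $C$, each agent says no with probability at most $\varepsilon/8$, independently of the other's context. Since $f$ takes values in $[0,1]$, hearing yes changes the listener's estimate by at most $\varepsilon/8$. On halting, both estimates are therefore within $3\varepsilon/8$ of $v$.

Each attempt succeeds with probability at least $7/8$. Count the two announcements as one more stage. The expected remaining length at the start of any stage is then at most $\frac87(K+2)$, where $K=O(\varepsilon^{-2}\log\log(1/\varepsilon))$. The epoch argument of Lemma 10 applies with this bound in place of $K$. Truncating after $\lceil\log(1/\delta)\rceil$ epochs gives the second claim. ∎

Correlation is thus essential to Theorem 11. By contrast, the instance in Theorem 6 has independent contexts. For fixed $\varepsilon$, certain agreement in that instance costs a constant number of bits on average and almost $n$ bits in the worst case.

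### 5.2 A Mistaken Prior

Aaronson also raised the possibility that the agents share a prior $D$ while the state is drawn from a different distribution $Q$ [1, Section 3]. Theorem 6 shows that no protocol can give a nontrivial guarantee for every $Q$. A guarantee is possible when the mistake is limited.

**Proposition 14.** *Suppose that the support of $Q$ is contained in that of $D$, and that the agents compute their estimates using $D$.*

1. *If $Q\le\Delta D$ pointwise and $\delta>0$, they can agree within $\varepsilon$, except with $Q$-probability $\delta$, using at most $O(\varepsilon^{-2}\log(\Delta/\delta)\log\log(\Delta/\delta))$ bits.*
2. *For contexts of $n\ge2$ bits, Algorithm 2 with $\delta=0$ always ends in agreement. Its expected length under $Q$ is $O(\varepsilon^{-2}(1+\mathrm{KL}(Q\|D))\log n)$.*

*Proof.* For (1), apply Theorem 7 with failure parameter $\delta/\Delta$.

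For (2), the protocol is deterministic and ends in agreement at every state in the support of $D$. Let $J$ be its number of epochs. Lemma 10 gives

$$
\mathrm E_D[2^{J/2}]\le\sum_{k\ge1}2^{k/2}\,2^{-(k-1)}<8 .
$$

By Jensen's inequality,

$$
\tfrac12\mathrm E_Q[J]-\mathrm{KL}(Q\|D)
=\mathrm E_Q\!\left[\log\frac{2^{J/2}D}{Q}\right]
\le\log\mathrm E_D[2^{J/2}]<3 .
$$

Each epoch has fewer than $3K$ bits, and $K=O(\varepsilon^{-2}\log n)$. ∎

### 5.3 A Larger Set of Agents

Suppose that $N\ge2$ agents have contexts in $X_1,\dots,X_N$ and that every bit is broadcast to all of them. Put

$$
\Lambda_N=\log\log\Big(4+\min\Big\{8N/\delta,\ \sum_i|X_i|\Big\}\Big).
$$

**Proposition 15.** *With expected length $O(\varepsilon^{-2}\Lambda_NN\log N)$, the agents can bring all their estimates within $\varepsilon$ of one another, except with probability $\delta$. This includes the case $\delta=0$.*

*Proof.* Replace rectangles by products of $N$ sets. There are now $2N$ dissenting groups, so we take $\eta=\delta/(8N)$. The proof of Proposition 3 shows that a surviving set of probability at least $1/2$ has dissent with conditional probability at most $\delta/2$. A test costs $N$ bits.

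The verdict is the sign attached to the earliest exit time, and part (2) of Proposition 3 is unchanged. The agents broadcast their signs and find the earliest exit using $N-1$ successive comparisons. Giving each comparison error $4^{-j}/N$ makes the total length $O(j\Lambda_NN\log N)$. This replaces the bound in Lemma 8. Lemma 9 and the martingale argument of Lemma 10 then apply as before. ∎

## 6 Discussion

We used a factional relaxation of consensus to shorten conversations about rare disagreements. The agents carry out the long sequence of eliminations silently, and communicate only to check its result or to compare their places in it. For fixed accuracy, this gives the optimal expected length, both for small failure probability and for certain agreement. We also proved that certain agreement has no short protocol in the worst case.

### 6.1 Open Questions and Future Work

The removal sequence is computed from an explicit prior, which may be exponentially large in $n$. It would be useful to have a version for agents with more limited access to their prior. Two quantitative questions also remain.

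1. For fixed $\varepsilon$, we place the optimal maximum length between $\Omega(\log\log(1/\delta))$ and $O(\log(1/\delta)\log\log(1/\delta))$. Theorem 12 gives a logarithmic lower bound only while $\log(1/\delta)=O(1/\varepsilon)$. Does a bound of that kind persist as $\delta$ tends to zero with $\varepsilon$ fixed?

2. Our expected-length bound multiplies $\varepsilon^{-2}$ by $\log\log(1/\delta)$, because every probe may need a fresh comparison. We have shown that the second factor is necessary, but not the first. What is the correct dependence on $\varepsilon$ when $\delta$ is very small?

## Appendix A: Proof of Theorem 6

Put $M=2^n$ and $\lambda=(1-\varepsilon)/(5M)$. Both contexts range over $\{1,\dots,M\}$, and

$$
D(x,y)\propto\lambda^{x+y},\qquad f(x,y)=\mathbf 1[x\ge y].
$$

Let $Q$ be uniform on the diagonal states $(z,z)$. The prior decays so quickly that each agent effectively assumes that the other has the smallest context still plausible.

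Fix the public coins and a partial transcript, with weights $\alpha$ and $\beta$. Call $z$ *anchored* if $\alpha(z)\ge1/M$ and $\beta(z)\ge1/M$.

**Claim.** *There is at most one anchored $z$ with $|E_A(z)-E_B(z)|\le\varepsilon$.*

*Proof of Claim.* If $z$ is anchored, then (1) gives

$$
1-E_A(z)=\frac{\sum_{y>z}\lambda^y\beta(y)}{\sum_y\lambda^y\beta(y)}
\le\frac{2\lambda^{z+1}}{\lambda^z/M}=2\lambda M .
$$

If some $z'<z$ is also anchored, then

$$
E_B(z)=\frac{\sum_{x\ge z}\lambda^x\alpha(x)}{\sum_x\lambda^x\alpha(x)}
\le\frac{2\lambda^z}{\lambda^{z'}/M}\le2\lambda M .
$$

In that case, $E_A(z)-E_B(z)\ge1-4\lambda M>\varepsilon$. So only the smallest anchored value can give agreement. ◁

Every $z$ that is not anchored has $\alpha(z)\beta(z)<1/M$. By the claim, the sum of $\alpha(z)\beta(z)$ over all $z$ at which the agents agree is at most $2$. Under $Q$, the probability of reaching this transcript and agreeing there is therefore at most $2/M$.

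There are fewer than $2^{c+1}$ partial transcripts with at most $c$ bits. A union bound, followed by averaging over the public coins, gives the bound $2^{c+2-n}$.

Finally, every diagonal state has positive prior probability. A protocol achieving $(\varepsilon,0)$-agreement with maximum length $c$ must therefore succeed with probability one under $Q$. Hence $c\ge n-2$. ∎

## Appendix B: Proof of Theorem 11

Let $Q_n$ be the distribution on $\{1,\dots,2^n\}^2$ given by Theorem 17, and let $U$ be the uniform distribution on the same set. Define

$$
D=\tfrac{99}{100}Q_n+\tfrac1{100}U,\qquad f(x,y)=\mathbf 1[x\ge y].
$$

Every state has probability at least $\rho=4^{-n}/100$. Put $\tau=\rho/100$. The assumption on $\delta$ says exactly that $\delta\le\rho\tau^2/100$.

Consider a protocol achieving $(\varepsilon,\delta)$-agreement with finite expected length $\ell$. Call a final transcript *sound* if, conditional on it, the probability that $|E_A-E_B|>\varepsilon$ is less than $\rho\tau^2$. By Markov's inequality, the transcript is unsound with probability at most $1/100$.

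**Claim.** *If $\pi$ is sound, then $\mathrm E[f\mid\pi]$ is within $\varepsilon+2/100$ of $0$ or of $1$.*

*Proof of Claim.* Rescale the weights of $\pi$ so that $\max\alpha=\max\beta=1$. This changes no posterior. The normalizing constant

$$
Z=\sum_{x,y}D(x,y)\alpha(x)\beta(y)
$$

then lies in $[\rho,1]$.

Call a context *heavy* if its weight is at least $\tau$. Any pair of heavy contexts has posterior probability at least $\rho\tau^2$. By soundness, their estimates are within $\varepsilon$. Also, for each agent, the posterior probability of a context that is not heavy is at most $\tau/Z\le1/100$.

Let $x^+$ and $y^+$ be the largest heavy contexts of Alice and Bob. Suppose first that $x^+\ge y^+$. No $y>x^+$ is heavy, so

$$
1-E_A(x^+)=\frac{\sum_{y>x^+}D(x^+,y)\beta(y)}{\sum_yD(x^+,y)\beta(y)}\le\frac\tau\rho=\frac1{100}.
$$

Every heavy $y$ therefore has $E_B(y)\ge1-\varepsilon-1/100$. Averaging over $y$ gives $\mathrm E[f\mid\pi]\ge1-\varepsilon-2/100$.

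Suppose instead that $y^+>x^+$. No $x\ge y^+$ is heavy, so the same calculation gives $E_B(y^+)\le1/100$. Every heavy $x$ has $E_A(x)\le\varepsilon+1/100$. Averaging over $x$ gives $\mathrm E[f\mid\pi]\le\varepsilon+2/100$. ◁

Now guess $f$ by rounding $\mathrm E[f\mid\pi]$. Since $\varepsilon\le1/4$, the guess is wrong with probability at most $0.28$ under $D$.

If the protocol would exceed $100\ell$ bits, stop it and guess arbitrarily. By Markov's inequality, the error under $D$ is now at most $0.29$. Since $D\ge0.99\,Q_n$, the error of the same procedure under $Q_n$ is less than $1/3$.

By averaging, we can fix all the coins and keep the error below $1/3$. The result is a deterministic protocol of maximum length at most $100\ell$. Theorem 17 implies that $\ell=\Omega(\log n)$. ∎

## Appendix C: Proof of Theorem 12

Let $x$ and $y$ be independent and uniform in $\{0,1\}^n$, and put $M=2^n$. Set $f(x,y)=1/2$ if $x=y$. If $x$ and $y$ first differ at position $j$, set

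$$
f(x,y)=\frac12+(x_j-y_j)\,\frac{n+1-j}{2n}.
$$

Then $f$ takes values in $[0,1]$ and satisfies $f(x,y)=1-f(y,x)$. An earlier difference always produces a more extreme value than a later one, which gives the following property.

**Claim.** *Suppose that $x$ begins with $u1$ and $x'$ begins with $u0$. Then $f(x,y)-f(x',y)\ge1/(2n)$ if $y$ begins with $u$, and $f(x,y)=f(x',y)$ otherwise.*

*Proof of Claim.* Let $j=|u|+1$. If $y$ begins with $u1$, then

$$
f(x',y)=\tfrac12-\tfrac{n+1-j}{2n},\qquad f(x,y)\ge\tfrac12-\tfrac{n-j}{2n}.
$$

If $y$ begins with $u0$, then

$$
f(x,y)=\tfrac12+\tfrac{n+1-j}{2n},\qquad f(x',y)\le\tfrac12+\tfrac{n-j}{2n}.
$$

In all other cases, $y$ first differs from both strings at the same position within $u$. ◁

Consider a protocol achieving $(\varepsilon,\delta)$-agreement with maximum length $c$. Fix a value of the public coins for which the failure probability is at most $\delta$.

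At a final transcript with weights $\alpha$ and $\beta$, call a context *present* if its weight is at least $1/(4M^2)$. Call a string $z$ *anchored* if $\alpha(z)\ge1/(2M)$ and $\beta(z)\ge1/(2M)$. An anchored string is present for both agents.

If $x$ and $y$ are present, then this state and transcript occur together with probability at least $1/(16M^6)>\delta$. Their estimates must therefore be within $\varepsilon$.

**Claim.** *At each final transcript, at most one string is anchored.*

*Proof of Claim.* Suppose that two are, and let $z$ be one of them. Since $z$ is present for both agents, any two present contexts of the same agent have estimates within $2\varepsilon$.

Let $u$ be the longest common prefix of all present contexts of both agents. Then $|u|<n$, and some present context differs from $z$ at position $|u|+1$. By the symmetry of $f$, we may assume that it is Alice's. So Alice has present contexts $x$ and $x'$ beginning with $u1$ and $u0$.

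Her posterior on $y$ is proportional to $\beta(y)$, whichever context she holds. Strings that do not begin with $u$ are not present, so their total weight is at most $1/(4M)$. The string $z$ begins with $u$ and has weight at least $1/(2M)$. Thus $y$ begins with $u$ with posterior probability at least $2/3$. The first claim gives

$$
E_A(x)-E_A(x')\ge\frac23\cdot\frac1{2n}=\frac1{3n}>2\varepsilon,
$$

a contradiction. ◁

A string that is not anchored has $\alpha(z)\beta(z)<1/(2M)$. Hence $\sum_z\alpha(z)\beta(z)\le3/2$ at each final transcript. For each $z$, the quantities $\alpha(z)\beta(z)$ sum to one over the final transcripts, and there are at most $2^c$ of these. It follows that

$$
2^n\le\tfrac32\cdot2^c .
$$

Since $c$ is an integer, $c\ge n$. ∎

## Appendix D: The Communication Complexity of Comparison

We use two published results about deciding whether $x\ge y$, where Alice and Bob hold integers $x,y\in\{1,\dots,2^n\}$. In both statements, the answer is determined by the transcript.

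**Theorem 16 (Nisan [14]).** *For $n\ge2$, there is a public-coin protocol of maximum length $O(\log n)$ that decides whether $x\ge y$ with error probability at most $1/3$ on every input.*

Viola [18] proved that every such protocol has maximum length $\Omega(\log n)$; see also Braverman and Weinstein [4]. Yao's minimax principle [11] gives the following equivalent form.

**Theorem 17 (Viola [18], in distributional form).** *There is a constant $c_0>0$ such that, for every sufficiently large $n$, some distribution $Q_n$ on $\{1,\dots,2^n\}^2$ has the following property. Every deterministic protocol of maximum length at most $c_0\log n$ for deciding whether $x\ge y$ errs with probability at least $1/3$ under $Q_n$.*
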